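# Sharp Bounds on Marginal and Average Effects of a Continuous Treatment in Sample Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a continuous treatment that changes both an outcome and whether the outcome is observed. We derive explicit sharp bounds on its marginal effect at the intensive margin, which trimming does not deliver. Selection may respond to the treatment in any shape, subject to a bound on the rate at which subjects leave the sample. The marginal effect at each outcome level is bounded without restricting the size of individual effects. The average marginal effect is bounded once individual slopes are limited, and in a normal example the limit matters only logarithmically. Under monotone selection, one population attains the upper bounds on all marginal effects and on all average and quantile effects for always-takers simultaneously. We also bound the always-takers' dose-response function without a sufficient set of treatment values, and we give finite-sample confidence bounds that converge to the sharp bounds on weighted marginal effects.

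## 1 Introduction

More hours of job training may raise the wages of those who work, and may also change who works. Wages are recorded only for the employed. The slope of observed wages in hours therefore mixes an effect on individuals (the intensive margin) with a change in composition (the extensive margin). Survey attrition and truncation by death raise the same problem. For a binary treatment, the standard remedy is the trimming bound of Horowitz and Manski (1995), Zhang and Rubin (2003) and Lee (2009).

Lee and Liu (2024), hereafter LL, extend trimming to a continuous treatment. They bound the mean outcome of *always-takers*, who are selected at every treatment value in a range. They leave two problems open. First, trimming does not bound the marginal effect, which is often the parameter of interest with a continuous treatment. Second, they assume that finitely many treatment values suffice to determine who is an always-taker, and they name the removal of this assumption as a final goal.

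We address both problems. Trimming looks at one treatment value at a time. We instead use the fact that the observed distribution can change with the treatment for only two reasons: selected subjects change their outcomes, or subjects enter and leave the sample. Lemma 1 shows that this accounting identity exhausts what the data say about marginal effects. We then solve the resulting optimization problems.

Theorem 1 gives the sharp identified set for the entire curve of average marginal effects, and a necessary and sufficient condition for the model to fit the data. Selection need not be monotone, and some subjects may enter while others leave. The bound again has a trimming form, but what is trimmed is the shortest horizontal slices of an identified curve.

Theorem 2 solves the monotone selection model when individual slopes are limited. The sharp bounds on the always-takers' outcome distribution are values of path problems that use every intermediate treatment value. A single population attains them for all pairs of treatment values and all quantiles. They can identify an effect exactly when trimming gives a wide interval.

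Theorem 3 covers any model of selection when only the always-takers' outcomes are restricted, and it contains LL's bounds as special cases. It also settles their final goal. With no restriction on selection, the bounds on the dose-response function are the endpoints of the outcome's support. A bound on the exit rate can replace the sufficient set and restores informative sharp bounds.

Theorem 4 writes the sharp bound on weighted marginal effects as an infimum of ordinary expectations. This gives confidence bounds that are valid at every sample size, with no margin or uniqueness condition.

Section 2 describes the model and related work. Section 3 presents the bounds, Section 4 treats inference, and Section 5 gives two examples. Proofs are in the Appendix.

## 2 Sample selection model and related literature

The treatment $D$ takes values in $[0,1]$. At treatment value $d$, a subject has selection indicator $S_d\in\{0,1\}$ and, if selected, outcome $Y_d$. We observe $W=(D,S,SY)$, where $S=S_D$ and $Y=Y_D$. Write

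$$F(d,y)=\mathbb P(S=1,\,Y\le y\mid D=d),\qquad f=\partial_yF,\qquad \dot F=\partial_dF,\qquad s(d)=F(d,\infty).$$

**Assumption 1 (Independence).** $D$ is independent of $\{(S_d,Y_d):d\in[0,1]\}$.

**Assumption 2 (Smooth data).** $f$ is continuously differentiable on $[0,1]\times\mathbb R$, and $f+|\partial_df|+|\partial_yf|\le e(y)$ for some $e$ with $\int(1+|y|)e(y)\,\mathrm dy<\infty$. Also $0<s(d)<1$ for all $d$.

**Assumption 3 (Spells).** The set $\{d:S_d=1\}$ is a finite union of disjoint closed intervals of positive length, called spells. On each spell $d\mapsto Y_d$ is absolutely continuous, and $\mathbb E\int_0^1S_t|Y_t'|\,\mathrm dt<\infty$.

An *entry* is the start of a spell after $0$. An *exit* is the end of a spell before $1$.

**Assumption 4 (Exit rate).** For a given bounded Borel function $\kappa\ge0$, the expected number of exits in any interval $I$ is at most $\int_I\kappa$.

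**Assumption 5 (Individual slopes).** For given $-\infty\le\ell<u\le\infty$, we have $\ell\le Y_d'\le u$ almost everywhere (a.e.) on each spell. If $\ell$ or $u$ is infinite, then $f>0$ everywhere.

Monotone selection is the case $\kappa=0$. The threshold-crossing model $S_d=\mathbf 1\{\eta\le s(d)\}$ with uniform $\eta$ (Vytlacil, 2002) has exit rate $(-s')_+$, whatever the shape of $s$. A larger $\kappa$ allows entry and exit at the same treatment value.

Assumption 5 includes unrestricted slopes. It also includes the monotone treatment response of Manski (1997), which is $\ell=0$, $u=\infty$.

A *population* is a law for $\{(S_d,Y_d)\}$. It *reproduces the data* if $\mathbb P(S_d=1,Y_d\le y)=F(d,y)$ for all $(d,y)$, as Assumption 1 requires. It is *compatible* if it also satisfies Assumptions 3–5. Our first targets are

$$v(d,y)=\mathbb E[Y_d'\mid S_d=1,\,Y_d=y],\qquad \theta(d)=\mathbb E[Y_d'\mid S_d=1].$$

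These are defined up to null sets, and statements about them are understood in that sense.

LL's target is $\beta_d=\mathbb E[Y_d\mid\mathrm{AT}]$, where AT is the event of being selected throughout a chosen range. Take the range $[a,a+\delta]$ and finite $\ell,u$. Entries and exits in this range have expected number $O(\delta)$, so $(\beta_{a+\delta}-\beta_a)/\delta\to\theta(a)$ for a.e. $a$. Thus $\theta$ is the marginal version of their treatment effect, and of the causal intensive margin of Staub (2014).

Without selection, Hoderlein and Mammen (2007) identify $v=-\dot F/f$. Balakrishnan, Kennedy and Wasserman (2023) describe counterfactual paths by the continuity equation, also without selection. Altonji, Ichimura and Otsu (2012) identify an average derivative under censoring, where subjects enter and leave at the censoring boundary. In our model they may do so at any outcome.

For a binary treatment, Semenova (2025) and Heiler, Kaufmann and Veliyev (2024) allow the direction of selection to depend on covariates. Semenova, Khandamiryan and Korobka (2026) obtain sharp bounds without monotonicity and under a cap on the share of defiers. Assumption 4 is a continuous analogue of that cap. Kim, Kwon, Kwon and Lee (2018) and Zhang (2026) use slope limits to bound effects under confounding. Costa and Gunsilius (2026) give a general numerical method for linear programs over response paths. To our knowledge, none of these papers gives the bounds below.

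Several of our tools come from elsewhere. We use Smirnov's (1993) decomposition of a vector field into curves. The operations in Theorem 1 are the opening and reconstruction of mathematical morphology (Vincent, 1993). The formula in Theorem 2 parallels Daganzo's (2005) variational theory of traffic flow, and its proof uses an exchange argument in the style of Topkis (1978). Theorem 3 uses shortest-path potentials, as in Hassin (1981). Inference through weak duality follows Ji, Lei and Spector (2023).

## 3 Sharp bounds

### 3.1 Identification through net entry

Let $\Omega(d,y)$ be the rate of entries minus the rate of exits at treatment value $d$, counting those whose outcome is at most $y$. We call $\Omega$ the *net entry function*. The data reveal only its total, $\Omega(d,\infty)=s'(d)$.

For a function $g$ on $\mathbb R$, let $\operatorname{fall}(g)=\sup\sum_i\{g(y_i)-g(y_{i+1})\}_+$ be its negative variation. The supremum is over finite increasing sequences. Define

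$$A=\dot F+\ell f,\qquad B=\dot F+uf.$$

Set both equal to $0$ at $y=-\infty$ and to $s'(d)$ at $y=+\infty$.

Call a Borel function $\Omega$ *admissible* if $\Omega-\dot F$ is integrable on $[0,1]\times\mathbb R$ and, for a.e. $d$, the function $\Omega(d,\cdot)$ is right-continuous, has limits $0$ and $s'(d)$, and satisfies

$$A(d,\cdot)\le\Omega(d,\cdot)\le B(d,\cdot),\qquad \operatorname{fall}(\Omega(d,\cdot))\le\kappa(d).$$

**Lemma 1.** *Let Assumption 2 hold. The net entry function of a compatible population is admissible, and*

$$f\,v=\Omega-\dot F,\qquad s(d)\,\theta(d)=\int(\Omega-\dot F)(d,y)\,\mathrm dy.\tag{1}$$

*Conversely, every admissible $\Omega$ is the net entry function of a compatible population.*

Lemma 1 already bounds marginal effects when their size is unrestricted.

**Corollary 1.** *Let Assumption 2 hold with $f>0$, and let $\ell=-\infty$, $u=\infty$ and $\kappa\ge(-s')_+$. Then*

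$$\frac{-\kappa-\dot F}{f}\le v\le\frac{\kappa+s'-\dot F}{f}.$$

*For every $n$, each bound is attained throughout $[0,1]\times[-n,n]$ by one compatible population. In contrast, $\theta(d)$ is unbounded in both directions wherever $2\kappa(d)+s'(d)>0$.*

Under monotone selection the interval for $v$ has width $s'/f$. It reduces to the Hoderlein–Mammen formula when there is no extensive margin. The last statement shows that, with an unbounded outcome, no method can bound the average marginal effect without a further restriction. A one-sided slope limit is enough for a one-sided bound, as we now show.

### 3.2 The average marginal effect

Let $u<\infty$. Fix $d$ and suppress it from the notation. By (1), the upper bound makes the area under $\Omega$ as large as possible. The choice $\Omega=B$ gives everyone the slope $u$, but it may require too many exits.

For $\lambda\in[0,\infty)$, define

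$$R(y)=\sup_{x\in[-\infty,\infty]}\min\Big\{A(x),\ \min_{[x\wedge y,\,x\vee y]}B\Big\},\qquad O_\lambda(y)=\max_{x\in[y-\lambda,\,y]}\ \min_{[x,\,x+\lambda]}B.$$

Let $\Omega_\lambda=\max\{R,O_\lambda\}$ and $\Omega_\infty=R$.

These functions have a simple description. A *slice* is a pair $(z,I)$, where $I$ is a connected component of $\{B>z\}$. It is *removable* if $A\le z$ throughout $I$. Then $\Omega_\lambda$ is obtained from $B$ by deleting every removable slice of length at most $\lambda$.

**Theorem 1.** *Let Assumption 2 hold and let $u<\infty$.*

*(i) A compatible population exists if and only if $\kappa(d)\ge\operatorname{fall}(R(d,\cdot))$ for a.e. $d$.*

*(ii) Suppose one exists. Let $\lambda(d)$ be the smallest $\lambda\in[0,\infty]$ with $\operatorname{fall}(\Omega_\lambda(d,\cdot))\le\kappa(d)$. Every compatible population satisfies*

$$\theta(d)\le\theta^U(d):=\frac1{s(d)}\int\big\{\Omega_{\lambda(d)}(d,y)-\dot F(d,y)\big\}\,\mathrm dy.$$

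*One compatible population attains equality for a.e. $d$. Moreover, $\theta^U(d)<u$ if and only if $\kappa(d)<\operatorname{fall}(B(d,\cdot))$.*

*(iii) If also $\ell>-\infty$, let $-\theta^L$ be the upper bound for the outcome $-Y$. The identified set for the curve $\theta$ consists of all Borel functions with $\theta^L\le\theta\le\theta^U$.*

Part (i) gives the smallest exit rate consistent with the data and the slope limits. Part (ii) gives the exact exit rate at which the data stop being informative.

**Remark 1 (No simultaneous entry and exit).** Let $\kappa=(-s')_+$. Where $s'\ge0$, an admissible $\Omega(d,\cdot)$ is nondecreasing. The greatest and least admissible functions are then

$$\Omega^U(d,y)=\min_{x\in[y,\infty]}B(d,x),\qquad \Omega^L(d,y)=\max_{x\in[-\infty,y]}A(d,x).\tag{2}$$

Where $s'<0$, exchange the two ranges of $x$. Substituting in (1) gives the bounds, which are therefore valid in every threshold-crossing model.

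**Remark 2 (Monotone response).** With monotone selection and monotone treatment response, no constant has to be chosen. Theorem 1 applied to $-Y$ gives the sharp lower bound

$$\theta(d)\ge\frac1{s(d)}\int\Big\{\max_{x\in[-\infty,y]}\dot F(d,x)-\dot F(d,y)\Big\}\,\mathrm dy.$$

It is strictly positive exactly when $\partial_df(d,y)<0$ for some $y$.

### 3.3 Always-takers under monotone selection

Let $\kappa=0$ and let $\ell,u$ be finite. The always-takers on $[a,1]$ are then the subjects with $S_a=1$. Trimming allows them to occupy the top of the observed distribution at each $d>a$. But they must move there at a limited slope, and the subjects they displace face the same limit.

Let $\Gamma(a;d,y)$ be the set of Lipschitz paths $\gamma:[a,d]\to\mathbb R$ with $\gamma_d=y$ and $\ell\le\gamma'\le u$. Let $w(p)=(u-p)/(u-\ell)$. With $\Omega^U$ and $\Omega^L$ from (2), define

$$\underline G(a;d,y)=\sup_{\gamma\in\Gamma(a;d,y)}\Big\{F(a,\gamma_a)-\int_a^dw(\gamma_t')\,(\Omega^U-A)(t,\gamma_t)\,\mathrm dt\Big\},$$

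$$\overline G(a;d,y)=\inf_{\gamma\in\Gamma(a;d,y)}\Big\{F(a,\gamma_a)+\int_a^d\{1-w(\gamma_t')\}\,(B-\Omega^L)(t,\gamma_t)\,\mathrm dt\Big\}.$$

Both can be computed by dynamic programming in $d$.

**Theorem 2.** *Let Assumption 2 hold, let $\kappa=0$, let $\ell,u$ be finite, and suppose a compatible population exists. Every compatible population satisfies*

$$\underline G(a;d,y)\le\mathbb P(S_a=1,\,Y_d\le y)\le\overline G(a;d,y)\qquad\text{for all }0\le a\le d\le1,\ y\in\mathbb R.$$

*One compatible population attains $\underline G$ at all $(a,d,y)$ and has $\theta=\theta^U$. Another attains $\overline G$ at all $(a,d,y)$ and has $\theta=\theta^L$. The identified set for $\mathbb E[Y_d-Y_a\mid S_a=1]$ is*

$$\left[\frac1{s(a)}\int\{F(a,y)-\overline G(a;d,y)\}\,\mathrm dy,\ \ \frac1{s(a)}\int\{F(a,y)-\underline G(a;d,y)\}\,\mathrm dy\right].$$

Setting $a=0$ gives the sharp bounds on LL's $\beta_d-\beta_0$. Because the bounds are attained simultaneously, they remain sharp for quantile effects and for any positively weighted average of these effects over $(a,d)$.

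### 3.4 Always-takers under any selection model

In this subsection we drop Assumptions 2–5 and allow any set of treatment values, including discrete or multidimensional ones. We restrict only the always-takers, by

$$Y_{d'}-Y_d\le\rho(d,d')\quad\text{for all }d,d'.\tag{3}$$

Here $\rho$ takes values in $(-\infty,\infty]$, satisfies the triangle inequality, and has $\rho(d,d)=0$. Slope limits correspond to $\rho(d,d')=u(d'-d)$ for $d'>d$ and $\rho(d,d')=\ell(d'-d)$ for $d'<d$.

A *screen* for $(d,y)$ is a finite sequence $(d_i,a_i,b_i)_{i=1}^k$ with $a_1=-\infty$, all other $a_i$ and $b_i$ real, and

$$a_{i+1}+\rho(d_{i+1},d_i)\le b_i\quad(i<k),\qquad y+\rho(d,d_k)\le b_k.$$

Let $U(d,y)$ be the infimum of $\sum_i\{F(d_i,b_i)-F(d_i,a_i)\}_+$ over all screens for $(d,y)$. Let $\pi^*=\inf_d\lim_{y\to\infty}U(d,y)$.

**Theorem 3.** *Fix any law for the selection path with marginals $s(d)$, under which* AT *is an event of probability $\pi>0$. Outcomes satisfying (3) and reproducing the data can be attached to it if and only if $\pi\le\pi^*$. In that case*

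$$\mathbb P(Y_d\le y\mid\mathrm{AT})\le\min\{1,\,U(d,y)/\pi\},$$

*and one population attains equality at all $(d,y)$.*

This gives the sharp lower bound on $\beta_d$, and the upper bound follows by using $-Y$. A model of selection matters only through the smallest share $\pi$ that it allows.

If $\rho=\infty$ off the diagonal, then $U=F$ and the bound is a trimmed mean. LL's Lemma 1 and Theorem 1 are this case, with the shares implied by their sufficient value and sufficient set assumptions.

**Corollary 2.** *Let the treatment set be $[0,1]$ and let Assumption 2 hold.*

*(i) Suppose selection has finitely many spells and is restricted only by Assumption 4, with $\kappa\ge(-s')_+$. If $\pi_\kappa:=s(0)-\int_0^1\kappa>0$, then $\pi_\kappa$ is the smallest possible share of always-takers. If also $\pi_\kappa\le\pi^*$, the sharp bounds on $\beta_d$ are those of Theorem 3 with $\pi=\pi_\kappa$.*

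*(ii) If selection and outcomes are unrestricted, the sharp bounds on $\beta_d$ are the endpoints of the support of $Y$ given $D=d$, $S=1$.*

## 4 Estimation and inference

We return to Assumptions 1–5, with finite $\ell$ and $u$. For a bounded Borel weight $\omega$, consider

$$\Theta=\int_0^1\omega(t)\,s(t)\,\theta(t)\,\mathrm dt.$$

With $\omega=1$, this is the intensive margin part of $\mathbb E[SY\mid D=1]-\mathbb E[SY\mid D=0]$. A concentrated $\omega$ gives a local average of marginal effects. By Theorem 1, the sharp upper bound is $\Theta^U=\int s\max\{\omega\theta^U,\omega\theta^L\}$. The lower bound follows by changing the sign of $\omega$.

Suppose $D$ has a known density $p$ bounded away from zero, as in an experiment. Let $\mathcal C$ be the set of nonnegative smooth functions with compact support in $(0,1)\times\mathbb R$. Let $h(x)=\max\{ux,\ell x\}$. For $\varphi\in\mathcal C$, define

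$$m_\varphi(W)=\frac{S}{p(D)}\Big\{h\big(\omega(D)-\partial_y\varphi(D,Y)\big)-\partial_d\varphi(D,Y)\Big\}+\int_0^1\kappa(t)\max_y\varphi(t,y)\,\mathrm dt.$$

Take a sequence $(\varphi_k)$ that is dense in $\mathcal C$ for the $C^1$ norm. Let $r_k>0$ be the length of a known interval containing the values of $m_{\varphi_k}$. Given an i.i.d. sample and $\alpha\in(0,1)$, set

$$\hat\Theta_n=\inf_{k\ge1}\Bigg\{\frac1n\sum_{i=1}^nm_{\varphi_k}(W_i)+r_k\sqrt{\frac{\log(k(k+1)/\alpha)}{2n}}\Bigg\}.$$

**Theorem 4.** *Under these conditions, $\Theta^U=\inf_{\varphi\in\mathcal C}\mathbb E[m_\varphi(W)]$. For every $n$, $\mathbb P(\hat\Theta_n\ge\Theta^U)\ge1-\alpha$. As $n\to\infty$, $\hat\Theta_n\to\Theta^U$ in probability.*

Both conclusions about $\hat\Theta_n$ still hold if the infimum is restricted to $k\le K_n$ with $K_n\to\infty$. One may instead choose $\varphi$ by any method on an independent sample. A poor choice widens the bound but does not invalidate it.

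**Remark 3 (Bounds for always-takers).** Suppose estimates of $A$ and $B$ have uniform error at most $\varepsilon$, and an estimate of $F$ has uniform error at most $\varepsilon'$. Then the plug-in versions of $\underline G$ and $\overline G$ have uniform error at most $\varepsilon'+2\varepsilon$. Uniform confidence bands for $F$, $f$ and $\dot F$ therefore give bands for the bounds in Theorem 2.

**Remark 4 (Covariates).** Let $X$ take finitely many values, and impose the assumptions conditionally on $X$, with $\kappa,\ell,u$ allowed to depend on it. Populations can be chosen separately in each cell. The sharp upper bound on $\theta(d)$ is therefore $\mathbb E[s(d,X)\theta^U(d,X)]/\mathbb E[s(d,X)]$. The bounds in Theorem 2 are averaged over the distribution of $X$.

## 5 Illustration

**A normal model.** Let $Y$ given $D=d$, $S=1$ be normal with smooth mean $m(d)$ and standard deviation $\sigma$. Let $s'>0$, $\kappa=0$ and $\ell<m'<u$. Write $\Phi$ and $\phi$ for the standard normal distribution and density, and $z=(y-m)/\sigma$. Then

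$$B=s'\Phi(z)+\frac{s(u-m')}{\sigma}\phi(z).$$

This curve rises through the level $s'$ once, at the point $z_0$ solving

$$\frac{\phi(z_0)}{1-\Phi(z_0)}=\frac{\sigma s'}{s(u-m')},$$

and it stays above $s'$ afterwards. Hence $\Omega^U=\min\{B,s'\}$, and

$$\theta^U=m'+(u-m')\Phi(z_0)+\frac{\sigma s'}{s}\big[\phi(z_0)-z_0\{1-\Phi(z_0)\}\big].$$

As $u\to\infty$, we have $\theta^U-m'\sim(\sigma s'/s)\sqrt{2\log u}$. With $\sigma=1$ and $s'/s=0.05$, the bound is as follows.

| $u-m'$ | 1 | 10 | 100 |
|---|---|---|---|
| $\theta^U-m'$ | 0.12 | 0.16 | 0.20 |

Some limit on slopes is necessary by Corollary 1, but a very generous one is enough here.

**Intermediate treatment values.** Let $g$ be a smooth density supported on $[-1,1]$. Let $s$ be increasing with $s(1)=2s(0)$, and let

$$f(d,y)=s(0)g(y)+\{s(d)-s(0)\}\,g(y-3).$$

Take $\kappa=0$ and any finite $\ell<0<u$. Trimming bounds $\beta_1-\beta_0$ by $[0,3]$. If $u\ge3$, the slope limit and the distributions at $d=0$ and $d=1$ do not improve this interval.

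Now consider the constant path $\gamma\equiv3/2$. Along it $f=0$, so $A=\Omega^U=B$ and $\underline G(0;1,3/2)=s(0)$. All always-takers therefore remain in the lower group, and Theorem 2 identifies $\beta_1-\beta_0=0$.

## 6 Conclusion

With a continuous treatment, sample selection affects marginal effects through one unknown object, the net entry function. Optimizing over it gives explicit sharp bounds on the marginal effect under any shape of selection response. Under monotone selection it also gives a single least favorable population for the always-takers' whole dose-response function.

Three limits should be noted. Sharpness in Theorem 1 is relative to Assumptions 3–5, so a threshold-crossing model with a non-monotone index may imply tighter bounds. We have no explicit formula for $\beta_d$ when selection is non-monotone and the slopes of all subjects are limited. Theorem 4 assumes a known treatment density and does not establish an optimal rate.

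## Appendix

We use the following decomposition theorem (Smirnov, 1993, Theorem C; see also Paolini and Stepanov, 2012).

*Let $T$ be an integrable vector field on $\mathbb R^2$ whose distributional divergence is a finite signed measure. Suppose $T$ is acyclic: for Borel $\chi$ with values in $[0,1]$, $\operatorname{div}(\chi T)=0$ implies $\chi T=0$ a.e. Then there is a finite measure $\Lambda$ on injective rectifiable oriented curves with three properties.*

- *(S1) For every bounded Borel field $\xi$, $\int T\cdot\xi$ equals the $\Lambda$-integral of the line integral of $\xi$.*
- *(S2) $\int|T|$ equals the $\Lambda$-integral of length.*
- *(S3) Under $\Lambda$, starting points have measure $(\operatorname{div}T)^+$ and end points have measure $(\operatorname{div}T)^-$.*

Assumption 2 implies that $f$ and $\dot F$ are bounded and continuous. It also implies that $f\to0$ as $|y|\to\infty$, and that $\dot F\to0$ and $\dot F\to s'$ as $y\to-\infty$ and $y\to+\infty$. These limits are uniform in $d$.

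### Proof of Lemma 1

**Necessity.** Let $\mathcal E$ and $\mathcal X$ be the expected counting measures of the points $(d,Y_d)$ at entries and at exits. By Assumption 4, the $d$-marginal of $\mathcal X$ has a density bounded by $\kappa$. The difference $S_{d'}-S_d$ is the number of entries in $(d,d']$ minus the number of exits in $[d,d')$. So the $d$-marginal of $\mathcal E$ has that density plus $s'$.

Disintegrate both measures in $d$ and put $\Omega(d,y)=(\mathcal E_d-\mathcal X_d)((-\infty,y])$. This function is right-continuous with limits $0$ and $s'(d)$, and its fall is at most $\mathcal X_d(\mathbb R)\le\kappa(d)$.

Let $\varphi$ be smooth with compact support in $(0,1)\times\mathbb R$. Integrate the derivative of $\varphi(t,Y_t)$ over each spell, sum over spells, and take expectations:

$$\int\varphi\,\mathrm d(\mathcal X-\mathcal E)=\iint(\partial_d\varphi+v\,\partial_y\varphi)\,f.$$

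Thus $\partial_y(\dot F+fv-\Omega)=0$ in distributions. For a.e. $d$, the expression in parentheses is therefore constant in $y$. The constant is zero, because $fv$ is integrable and $\dot F-\Omega\to0$ as $y\to-\infty$. This proves (1). Since $\ell\le v\le u$, we get $A\le\Omega\le B$ a.e., and then at every $y$ by right-continuity.

**Sufficiency.** Let $\Omega$ be admissible and put $j=\Omega-\dot F$. By Assumption 5, after a change on a null set we may write $j=fv$ with $v$ Borel, finite and in $[\ell,u]$.

Let $T=(f,j)$ on $[0,1]\times\mathbb R$ and $T=0$ elsewhere. Its divergence is the finite measure

$$\delta_0\otimes f(0,y)\,\mathrm dy\;-\;\delta_1\otimes f(1,y)\,\mathrm dy\;+\;\mathrm dt\otimes\Omega(t,\mathrm dy).$$

Suppose $\operatorname{div}(\chi T)=0$. Test this against functions equal to $t\,\zeta_n(y)$ on the strip, where $\zeta_n\uparrow1$ are cutoffs with $|\zeta_n'|\le1/n$. The limit gives $\iint\chi f=0$, and hence $\chi T=0$. So $T$ is acyclic and the decomposition theorem applies.

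Take $\xi=T/|T|$ where $T\ne0$, and $\xi=0$ elsewhere. Comparing (S1) with (S2) shows that $\Lambda$-a.e. curve has unit tangent $(1,v)/\sqrt{1+v^2}$ at a.e. point. The first component is positive. So the curve is the graph of an absolutely continuous function $\gamma$ on an interval $[t_0,t_1]\subset[0,1]$, with $\gamma_t'=v(t,\gamma_t)$ a.e.

By (S3), $t_0$ has an atom $s(0)$ at $0$ and the bounded density $r(t)=s'(t)+\operatorname{fall}(\Omega(t,\cdot))$ on $(0,1)$. Likewise $t_1$ has an atom $s(1)$ at $1$ and density $\operatorname{fall}(\Omega(t,\cdot))\le\kappa(t)$ on $(0,1)$. Taking $\xi=(\varphi,0)$ in (S1) gives

$$\Lambda(t_0\le t\le t_1,\ \gamma_t\le y)=F(t,y)\tag{4}$$

for a.e. $t$. Both sides are weakly continuous in $t\in[0,1]$, since $t_0$ and $t_1$ have no other atoms. So (4) holds for every $t$.

It remains to assign these spells to subjects. With probability $s(0)$, a subject begins with a spell drawn from $\Lambda(\cdot\mid t_0=0)$. While unselected, a subject enters at hazard rate $r(t)/\{1-s(t)\}$ and draws a spell from $\Lambda(\cdot\mid t_0=t)$. The hazard is bounded, so there are finitely many spells.

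The expected counting measure of spells is $q(t_0)\Lambda$, where $q(t)=\mathbb P(S_t=0)/\{1-s(t)\}$ and $q(0)=1$. By (4),

$$\{1-s(t)\}\,|q(t)-1|=|\mathbb P(S_t=1)-s(t)|\le\int_0^t|q-1|\,r.$$

Gronwall's inequality gives $q\equiv1$. The expected counting measure of spells is therefore $\Lambda$. The population reproduces the data by (4), has net entry function $\Omega$ by (S3), and has $\mathbb E\int S_t|Y_t'|\,\mathrm dt=\iint|j|<\infty$. It is compatible. $\square$

### Proof of Corollary 1

A function that runs from $0$ to $s'$ and has fall at most $\kappa$ lies in $[-\kappa,\kappa+s']$. With (1), this gives the bounds.

Let $\Omega$ equal $0$ below $-n$, equal $s'$ from $n$ onward, and equal either $\kappa+s'$ or $-\kappa$ in between. Both choices have fall $\kappa$. They are admissible, because $\dot F-s'\mathbf 1\{y\ge0\}$ is integrable by Assumption 2. They attain the two bounds on $[-n,n)$. By (1), they give $s\theta=\pm n(2\kappa+s')$ plus a term that does not depend on $n$. $\square$

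### Proof of Theorem 1

Fix $d$ and work on $[-\infty,\infty]$.

**Step 1: Counting slices.** For a right-continuous $g$, let $n_g(z)$ be the supremum of the $k$ for which there are $y_1<y_1'<\dots<y_k<y_k'$ with $g(y_i)>z>g(y_i')$. Then

$$\operatorname{fall}(g)=\int n_g(z)\,\mathrm dz.\tag{5}$$

Indeed, this identity is immediate when $y$ is restricted to a finite set. Let finite sets increase to $\mathbb Q$ and apply monotone convergence for $z\notin g(\mathbb Q)$.

By Sard's theorem, a.e. $z$ is a regular value of $B$ other than $0$ and $s'$. We consider only such $z$. Then $\{B>z\}$ has finitely many components, and $B<z$ immediately to the right of each finite right endpoint. An unbounded component contains $-\infty$ or $+\infty$, where $A=B>z$. So removable slices are bounded.

Let $\mu$ be the measure on slices that counts components and integrates over $z$. By (5), the slices that do not contain $+\infty$ have total mass $\operatorname{fall}(B)$. This is finite by Assumption 2.

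**Step 2: The functions $\Omega_\lambda$.** From the definitions, $\{R>z\}$ is the union of the components that are not removable. Likewise $\{O_\lambda>z\}$ is the union of those longer than $\lambda$.

We have $A\le\Omega_\lambda\le B$. Both $R$ and $O_\lambda$ inherit the modulus of continuity of $B$. Taking $x=\pm\infty$ in the definition of $R$ gives

$$\Omega_\lambda(y)\ge\min_{[-\infty,y]}B,\qquad \Omega_\lambda(y)\ge\min_{[y,\infty]}B.$$

Together with $\Omega_\lambda\le B$ and Assumption 2, these inequalities show that $\Omega_\lambda$ has limits $0$ and $s'$. They also bound $|\Omega_\lambda-\dot F|$ by an integrable function of $y$ that does not depend on $d$ or $\lambda$.

Let $M_\lambda$ be the set of removable slices of length at most $\lambda$. By (5) and Fubini's theorem,

$$\operatorname{fall}(\Omega_\lambda)=\operatorname{fall}(B)-\mu(M_\lambda),\qquad\int(B-\Omega_\lambda)\,\mathrm dy=\int_{M_\lambda}|I|\,\mathrm d\mu.\tag{6}$$

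Two bounded slices at different levels are either disjoint or nested, and a nested inner slice is strictly shorter. Slices of one given finite length are therefore disjoint, and there are only countably many of them. Hence $\lambda\mapsto\mu(M_\lambda)$ is continuous on $[0,\infty]$, and it is zero at $\lambda=0$.

If $\kappa\ge\operatorname{fall}(R)$, it follows that $\lambda(d)$ exists and

$$\mu(M_{\lambda(d)})=\{\operatorname{fall}(B)-\kappa\}_+.\tag{7}$$

The suprema in these definitions can be taken over countable sets, so $\lambda(d)$ and $\Omega_{\lambda(d)}(d,y)$ are Borel. If $\kappa\ge\operatorname{fall}(R)$ for a.e. $d$, then $\Omega_{\lambda(d)}$ is admissible.

**Step 3: Optimality.** Let $\Omega$ be admissible. Let $M$ be the set of slices $(z,I)$ with $\Omega\le z$ throughout $I$. Since $\Omega\ge A$, we have $M\subset M_\infty$.

Each slice that is outside $M$ and does not contain $+\infty$ contributes a separate downcrossing of its level. This is because $\Omega>z$ somewhere in $I$, while $\Omega\le B<z$ just to the right of $I$. By (5),

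$$\kappa\ge\operatorname{fall}(\Omega)\ge\operatorname{fall}(B)-\mu(M)\ge\operatorname{fall}(B)-\mu(M_\infty)=\operatorname{fall}(R).$$

With Step 2 and Lemma 1, this proves (i).

The same display and (7) give $\mu(M)\ge\mu(M_{\lambda(d)})$. Among subsets of $M_\infty$ with at least this mass, total length is minimized by the shortest slices, which form $M_{\lambda(d)}$. Therefore

$$\int(B-\Omega)\,\mathrm dy\ge\int_M|I|\,\mathrm d\mu\ge\int_{M_{\lambda(d)}}|I|\,\mathrm d\mu=\int(B-\Omega_{\lambda(d)})\,\mathrm dy.$$

By Lemma 1, $\theta\le\theta^U$, and equality is attained. By (6), $s(u-\theta^U)=\int_{M_{\lambda(d)}}|I|\,\mathrm d\mu$. By (7), this is positive exactly when $\kappa<\operatorname{fall}(B)$. This proves (ii).

For (iii), apply (ii) to $-Y$. Since fall is convex, any convex combination of the two extremal net entry functions is admissible, even with Borel weights that depend on $d$. Lemma 1 then gives every curve between $\theta^L$ and $\theta^U$. $\square$

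### Proof of Theorem 2

We prove the statements about $\underline G$. Those about $\overline G$ follow by replacing $Y$ with $-Y$.

A compatible population exists, so for a.e. $d$ some nondecreasing function lies between $A$ and $B$. By continuity, $A(d,x)\le B(d,y)$ for all $d$ and all $x\le y$. Hence $\Omega^U$ is uniformly continuous, is nondecreasing in $y$, and satisfies $0\le\Omega^U\le s'$ and $A\le\Omega^U\le B$. Put $c=\Omega^U-A\ge0$.

**Step 1: Validity.** Fix a compatible population and $a<1$. Let $G(d,y)=\mathbb P(S_a=1,Y_d\le y)$ for $d\ge a$. This function is Lipschitz, because $f$ and the slopes are bounded. Let $g=\partial_yG\le f$.

The cohort $\{S_a=1\}$ has no entries or exits after $a$. The necessity argument of Lemma 1, applied to this cohort, gives

$$-\partial_dG=j_G:=g\;\mathbb E[Y_d'\mid S_a=1,Y_d=y]\quad\text{a.e.}$$

The slope limit for the cohort gives $j_G\le ug$. The limit for the other selected subjects gives $fv-j_G\ge\ell(f-g)$. Since $fv\le\Omega^U-\dot F$, the second inequality yields $j_G\le\ell g+c$.

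Combine the two upper bounds on $j_G$ with weights $1-w(p)$ and $w(p)$. At a.e. point, and for all $p\in[\ell,u]$,

$$\partial_dG+p\,\partial_yG\ge-w(p)\,c.$$

Fix $\gamma\in\Gamma(a;d,y)$. By Fubini's theorem, for a.e. $\varepsilon$ the function $G$ is differentiable and satisfies this inequality at a.e. point of the path $\gamma+\varepsilon$. Integrate along that path and let $\varepsilon\to0$. Since $G(a,\cdot)=F(a,\cdot)$, we obtain $G\ge\underline G(a;\cdot)$.

**Step 2: A common representation.** Along any path with slope in $[\ell,u]$, and with $w=w(\gamma_t')$,

$$\frac{\mathrm d}{\mathrm dt}F(t,\gamma_t)=(1-w)B+wA\ge(1-w)\Omega^U+wA=\Omega^U-wc.$$

Equality holds when $\gamma'=\ell$. For $\gamma\in\Gamma(0;d,y)$ and $a\le d$, define

$$J_a(\gamma)=F(0,\gamma_0)+\int_0^a\Omega^U(t,\gamma_t)\,\mathrm dt-\int_0^dw(\gamma_t')\,c(t,\gamma_t)\,\mathrm dt.$$

Maximizing first over the part of the path before $a$ shows that

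$$\underline G(a;d,y)=\sup_{\gamma\in\Gamma(0;d,y)}J_a(\gamma).\tag{8}$$

Consequently $0\le\underline G(0;d,y)\le s(0)$ and $\underline G(d;d,y)=F(d,y)$. For $a<a'\le d$,

$$0\le\underline G(a';d,y)-\underline G(a;d,y)\le s(a')-s(a).\tag{9}$$

Translating paths vertically shows that $\underline G$ is continuous in $y$.

**Step 3: Exchange of paths.** For $P=(d,y)$ and $P'=(d',y')$, write $P\preceq P'$ if

$$y'-y\ge\max\{u(d'-d),\ \ell(d'-d)\}.$$

Let $P\preceq P'$ and $a<a'\le m:=\min\{d,d'\}$. We claim that

$$\underline G(a';P)-\underline G(a;P)\le\underline G(a';P')-\underline G(a;P').\tag{10}$$

Take $\gamma\in\Gamma(0;P)$ and $\tilde\gamma\in\Gamma(0;P')$. The slope limits imply $\gamma_m\le\tilde\gamma_m$. Let $\gamma^-$ follow $\min\{\gamma,\tilde\gamma\}$ up to $m$ and $\gamma$ afterwards. Let $\gamma^+$ follow $\max\{\gamma,\tilde\gamma\}$ up to $m$ and $\tilde\gamma$ afterwards. Then $\gamma^-\in\Gamma(0;P)$ and $\gamma^+\in\Gamma(0;P')$.

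At a.e. $t$, the new paths have the same pairs of position and slope as the old ones. Hence

$$J_a(\gamma^-)+J_a(\gamma^+)=J_a(\gamma)+J_a(\tilde\gamma).$$

Also $(J_{a'}-J_a)(\gamma^+)\ge(J_{a'}-J_a)(\gamma)$, because $\Omega^U$ is nondecreasing in $y$. Adding these,

$$J_{a'}(\gamma)+J_a(\tilde\gamma)\le J_{a'}(\gamma^+)+J_a(\gamma^-).$$

Taking suprema and using (8) proves (10).

Now apply the same argument to $J_0$ and the functional $-\int wc$. The latter has supremum zero, attained at slope $u$. Their difference $F(0,\gamma_0)$ is nondecreasing in $\gamma_0$. We obtain

$$\underline G(0;P)\le\underline G(0;P').\tag{11}$$

**Step 4: The population.** Draw an entry point $\tau$ with $\mathbb P(\tau\le a)=s(a)$ for $a\in[0,1]$, and $\tau=\infty$ otherwise. Set $S_d=\mathbf 1\{\tau\le d\}$.

Let $K(0;d,y)=\underline G(0;d,y)/s(0)$. For $0<\tau\le d$ with $s'(\tau)>0$, let

$$K(\tau;d,y)=\liminf_{n\to\infty}\frac{n\{\underline G(\tau;d,y)-\underline G(\tau-1/n;d,y)\}}{s'(\tau)}.$$

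The event that $\tau\in(0,1]$ and $s'(\tau)=0$ has probability zero. By (9), $K\in[0,1]$. By (10) and (11), $K(\tau;\cdot)$ is nondecreasing in the order $\preceq$.

With $\xi$ uniform on $(0,1)$ and independent of $\tau$, define for $d\ge\tau$

$$Y_d=\inf\{y:K(\tau;d,y)\ge\xi\}.$$

For $\delta>0$, monotonicity in $\preceq$ gives

$$K(\tau;d+\delta,y+\ell\delta)\le K(\tau;d,y)\le K(\tau;d+\delta,y+u\delta).$$

Hence $Y_d+\ell\delta\le Y_{d+\delta}\le Y_d+u\delta$.

By (9), $a\mapsto\underline G(a;d,y)$ is Lipschitz, and its derivative vanishes a.e. where $s'=0$. Therefore, for $a\le d$,

$$\mathbb P\{\tau\le a,\ \xi\le K(\tau;d,y)\}=\underline G(0;d,y)+\int_0^a\partial_t\underline G(t;d,y)\,\mathrm dt=\underline G(a;d,y).$$

For every $\varepsilon>0$,

$$\{\xi\le K(\tau;d,y)\}\subset\{Y_d\le y\}\subset\{\xi\le K(\tau;d,y+\varepsilon)\}.$$

Continuity in $y$ then gives $\mathbb P(S_a=1,Y_d\le y)=\underline G(a;d,y)$ for all $(a,d,y)$.

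Taking $a=d$ shows that the population reproduces the data. In particular $Y_1$ is finite almost surely on $\{\tau\le1\}$. By the slope limits, the whole path is finite and Lipschitz on $[\tau,1]$. The population is compatible.

Finally, uniformly over $\gamma\in\Gamma(0;\tau,y)$,

$$J_\tau(\gamma)-J_{\tau-1/n}(\gamma)=\Omega^U(\tau,y)/n+o(1/n).$$

So $K(\tau;\tau,y)=\Omega^U(\tau,y)/s'(\tau)$, and the net entry function is $\Omega^U$. This is the greatest admissible function, so $\theta=\theta^U$.

The bounds on the mean effect follow from

$$\mathbb E[(Y_d-Y_a)S_a]=\int\{F(a,y)-\mathbb P(S_a=1,Y_d\le y)\}\,\mathrm dy.$$

Mixtures of the two extremal populations give the intermediate values. $\square$

### Proof of Theorem 3

Take a screen for $(d,y)$ and an always-taker with $Y_{d_i}\notin(a_i,b_i]$ for every $i$. Then $Y_{d_1}>b_1$. If $Y_{d_i}>b_i$, then (3) gives $Y_{d_{i+1}}>a_{i+1}$, and so $Y_{d_{i+1}}>b_{i+1}$. By induction $Y_{d_k}>b_k$, and (3) gives $Y_d>y$.

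The union bound therefore yields $\mathbb P(\mathrm{AT},Y_d\le y)\le U(d,y)$. This proves the bound and the necessity of $\pi\le\pi^*$.

For the converse we use three properties of $U$.

- (a) $U(d,y)\le U(d',y')$ if $y+\rho(d,d')\le y'$. By the triangle inequality, every screen for $(d',y')$ is a screen for $(d,y)$.
- (b) $U(d,y')\le U(d,y)+F(d,y')-F(d,y)$ for $y<y'$. To see this, append $(d,y,y')$ to a screen for $(d,y)$.
- (c) $0\le U(d,y)\le F(d,y)$. To see this, use the screen $(d,-\infty,y)$.

Let $G=\min\{\pi,U\}$. If $\pi\le\pi^*$, these properties show that $G(d,\cdot)$ and $F(d,\cdot)-G(d,\cdot)$ are distribution functions of measures with masses $\pi$ and $s(d)-\pi$.

Let $\xi$ be uniform and independent of the selection path. Give an always-taker the $\xi$-quantile of $G(d,\cdot)/\pi$ as its outcome at $d$. Give any other subject selected at $d$ the $\xi$-quantile of $(F-G)(d,\cdot)/\{s(d)-\pi\}$. This reproduces the data and attains the bound.

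By (a), $G(d,y)\le G(d',y+\rho(d,d'))$ whenever $\rho(d,d')$ is finite. The always-takers' quantiles therefore satisfy (3). $\square$

### Proof of Corollary 2

(i) A subject who is selected at $0$ and is not an always-taker must exit. So the share of always-takers is at least $\pi_\kappa$.

To attain this share, keep a mass $\pi_\kappa$ selected throughout. Let a further mass $\int\kappa$ be selected at $0$ and exit with density $\kappa$. Let every unselected subject enter at hazard rate $(s'+\kappa)/(1-s)$ and remain selected afterwards. The selection probability $x(d)$ solves

$$x'=-\kappa+(1-x)\frac{s'+\kappa}{1-s},\qquad x(0)=s(0),$$

so $x=s$. The claim follows because the bound in Theorem 3 is decreasing in $\pi$.

(ii) Let $\eta$ be uniform. The paths $\mathbf 1\{\eta\le s(d)\}$ and $\mathbf 1\{(\eta+d)\bmod1\le s(d)\}$ both have marginals $s(d)$. The first has always-taker share $\min s>0$. The second has no always-takers, because $\max s<1$.

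Mixtures of the two give every share in $(0,\min s]$. Apply Theorem 3 with $U=F$ and let $\pi\downarrow0$. $\square$

### Proof of Theorem 4

The set $\mathcal J=\{j:\ell f\le j\le uf\}$ is convex and weakly compact in $L^1([0,1]\times\mathbb R)$. Define

$$L(j,\varphi)=\iint\omega j+\Pi(j,\varphi),\qquad \Pi(j,\varphi)=-\iint(j+\dot F)\,\partial_y\varphi+\int_0^1\kappa(t)\max_y\varphi(t,y)\,\mathrm dt.$$

Integration by parts gives $\iint\dot F\,\partial_y\varphi=\iint f\,\partial_d\varphi$. Maximizing pointwise in $j$ then shows that $\max_{j\in\mathcal J}L(j,\varphi)=\mathbb E[m_\varphi(W)]$.

Suppose $\Omega=j+\dot F$ has an admissible version. Then $\Pi(j,\varphi)\ge0$ for all $\varphi\in\mathcal C$, with equality at $\varphi=0$.

Conversely, suppose $\Pi(j,\cdot)\ge0$ on $\mathcal C$. Take products of a function of $d$ and a function $b(y)$, with $b$ in a countable $C^1$-dense family. For a.e. $d$ we obtain

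$$\int\Omega(d,y)\,b'(y)\,\mathrm dy\le\kappa(d)\max b$$

for all smooth compactly supported $b\ge0$. Every mollification of $\Omega(d,\cdot)$ then has fall at most $\kappa(d)$. Since $A\le\Omega\le B$, the function $\Omega$ has an admissible version.

The function $\Pi$ is positively homogeneous in $\varphi$. So $\inf_\varphi L(j,\varphi)$ equals $\iint\omega j$ when $j+\dot F$ has an admissible version, and $-\infty$ otherwise. By Lemma 1, $\sup_j\inf_\varphi L=\Theta^U$.

The function $L$ is affine and weakly continuous in $j$, and convex in $\varphi$. For such a function, with $j$ ranging over a compact convex set and $\varphi$ over a convex set, the supremum and infimum can be exchanged (Fan, 1953). Hence $\Theta^U=\inf_\varphi\mathbb E[m_\varphi]$. By continuity in the $C^1$ norm, this equals $\inf_k\mathbb E[m_{\varphi_k}]$.

For $\varepsilon\ge0$, Hoeffding's inequality and the union bound give

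$$\mathbb P(\hat\Theta_n<\Theta^U-\varepsilon)\le\sum_{k\ge1}\frac{\alpha}{k(k+1)}\exp(-2n\varepsilon^2/r_k^2).$$

At $\varepsilon=0$ the sum is $\alpha$. For $\varepsilon>0$ it tends to zero by dominated convergence. The law of large numbers gives $\limsup_n\hat\Theta_n\le\mathbb E[m_{\varphi_k}]$ almost surely for every $k$. Together these prove consistency. $\square$

## References

Altonji, J. G., H. Ichimura, and T. Otsu (2012). Estimating derivatives in nonseparable models with limited dependent variables. *Econometrica* 80, 1701–1719.

Balakrishnan, S., E. Kennedy, and L. Wasserman (2023). Conservative inference for counterfactuals. arXiv:2310.12757.

Costa, B. and F. Gunsilius (2026). Partial identification with entropy regularized optimal transport. arXiv:2609.40156.

Daganzo, C. F. (2005). A variational formulation of kinematic waves: Basic theory and complex boundary conditions. *Transportation Research B* 39, 187–196.

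Fan, K. (1953). Minimax theorems. *Proceedings of the National Academy of Sciences* 39, 42–47.

Hassin, R. (1981). Maximum flow in $(s,t)$ planar networks. *Information Processing Letters* 13, 107.

Heiler, P., A. Kaufmann, and B. Veliyev (2024). Treatment evaluation at the intensive and extensive margins. arXiv:2412.11179.

Hoderlein, S. and E. Mammen (2007). Identification of marginal effects in nonseparable models without monotonicity. *Econometrica* 75, 1513–1518.

Horowitz, J. L. and C. F. Manski (1995). Identification and robustness with contaminated and corrupted data. *Econometrica* 63, 281–302.

Ji, W., L. Lei, and A. Spector (2023). Model-agnostic covariate-assisted inference on partially identified causal effects. arXiv:2310.08115.

Kim, W., K. Kwon, S. Kwon, and S. Lee (2018). The identification power of smoothness assumptions in models with counterfactual outcomes. *Quantitative Economics* 9, 617–642.

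Lee, D. S. (2009). Training, wages, and sample selection: Estimating sharp bounds on treatment effects. *Review of Economic Studies* 76, 1071–1102.

Lee, Y.-Y. and C.-A. Liu (2024). Lee bounds with a continuous treatment in sample selection. arXiv:2411.04312.

Manski, C. F. (1997). Monotone treatment response. *Econometrica* 65, 1311–1334.

Paolini, E. and E. Stepanov (2012). Decomposition of acyclic normal currents in a metric space. *Journal of Functional Analysis* 263, 3358–3390.

Semenova, V. (2025). Generalized Lee bounds. *Journal of Econometrics*.

Semenova, V., G. Khandamiryan, and Y. Korobka (2026). Efficient estimation of sharp bounds in a class of potential outcomes models. arXiv:2612.38350.

Smirnov, S. K. (1993). Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows. *Algebra i Analiz* 5, 206–238.

Staub, K. E. (2014). A causal interpretation of extensive and intensive margin effects in generalized Tobit models. *Review of Economics and Statistics* 96, 371–375.

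Topkis, D. M. (1978). Minimizing a submodular function on a lattice. *Operations Research* 26, 305–321.

Vincent, L. (1993). Morphological grayscale reconstruction in image analysis: Applications and efficient algorithms. *IEEE Transactions on Image Processing* 2, 176–201.

Vytlacil, E. (2002). Independence, monotonicity, and latent index models: An equivalence result. *Econometrica* 70, 331–341.

Zhang, J. (2026). Sharp bounds on continuous treatment effects under unobserved confounding. arXiv:2610.33278.

Zhang, J. L. and D. B. Rubin (2003). Estimation of causal effects via principal stratification when some outcomes are truncated by "death". *Journal of Educational and Behavioral Statistics* 28, 353–368.
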